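\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Dd}{\mathbb{D}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\cali}{\mathcal{I}}
\newcommand{\calj}{\mathcal{J}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\te}{\theta}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Algebras generated by two inner functions of infinite degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

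\begin{abstract}
Canto-Mart\'{\i}n, Hedenmalm and Montes-Rodr\'{\i}guez suggested that the
algebra generated by two singular inner functions with point masses at
opposite points should always have a closure of finite codimension in $H^p$.
We prove this and determine the closure. The result comes from a criterion
for density or finite codimension which is valid for any two inner functions
with disjoint boundary spectra. The criterion involves the inner part of a
derivative of a Fredholm determinant, and rests on a bounded form of Lagrange
interpolation over infinite level sets.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha,\beta>0$, and consider in the upper half-plane the inner functions
\begin{equation}\label{atomic}
\te(z)=e^{i\pi\alpha z},\qquad \ph(z)=e^{-i\pi\beta/z}.
\end{equation}
Composition with a M\"obius map turns them into the singular inner functions
of two point masses at opposite points of the unit circle $\Tt$. We always
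understand $H^p$ as the Hardy space of the unit disk $\Dd$, carried to the
half-plane by this composition when convenient. How large is the closure of
the algebra $\Cc[\te,\ph]$?

Matheson and Stessin \cite{MS} proved that it is all of $H^p$, $p<\infty$,
when $\alpha\beta<1$, and that it is not when $\alpha\beta>1$. Hedenmalm and
Montes-Rodr\'{\i}guez, continuing their work on Heisenberg uniqueness pairs
\cite{HM1}, showed in \cite{HM2} that for $\alpha\beta\le1$ the linear span of
the powers $\te^m$ and $\ph^n$ is already weak-star dense in $H^\infty$.

When $\alpha\beta>1$ there is a visible obstruction. Suppose that neither
generator separates the points $z\ne z'$. After ordering them, we have
$z'-z=2m/\alpha$ and $1/z'-1/z=2n/\beta$ for integers $m\ge1$ and $n\neq0$.
The midpoint $\xi$ then satisfies $\xi^2=-m(\alpha\beta-mn)/(n\alpha^2)$, and
it must not be real. So the pairs which are not separated are exactly
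\begin{equation}\label{points}
z^{\pm}_{mn}=\frac1\alpha\Big(\pm m+i\sqrt{m(\alpha\beta-mn)/n}\Big),
\qquad m,n\ge1,\quad mn<\alpha\beta .
\end{equation}
There are finitely many of them. Nevertheless, Canto-Mart\'{\i}n, Hedenmalm
and Montes-Rodr\'{\i}guez \cite{CHM} found that the closed linear span of the
powers has infinite codimension in $H^2$. In the last section of that paper
they put forward the possibility that the closure of the \emph{algebra} has
finite codimension. As far as we know, this question has remained open. Here
is the answer.

\medskip
{\bf Theorem A.} {\em Let $\te,\ph$ be given by \eqref{atomic}, and let
$0<p\le\infty$. The closure of $\Cc[\te,\ph]$ in $H^p$ (weak-star for
$p=\infty$) consists of all $f\in H^p$ such that $f(z^+_{mn})=f(z^-_{mn})$
whenever $mn<\alpha\beta$. Its codimension is
$$
d(\alpha\beta):=\#\{(m,n): m,n\ge1,\ mn<\alpha\beta\}.
$$}

We take our method from Stessin and Thomas \cite{ST}, who studied algebras in
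which one generator is a finite Blaschke product. Let us recall their idea in
the form that we shall use. Let $\te$ be a finite Blaschke product for the
moment, let $z_1,\dots,z_n$ be the solutions of $\te(z)=\la$, and put
\begin{equation}\label{lagrange}
R(\la,w)=\prod_j(\ph(z_j)-w),\qquad
L(\la,w)=\sum_j\frac{f(z_j)}{\te'(z_j)}\,\frac{R(\la,w)}{\ph(z_j)-w}.
\end{equation}
The second expression is a Lagrange interpolation polynomial in $w$. Its
singularities in $\la$ are removable, and it is bounded when $f$ is. When
$(\la,w)=(\te(z),\ph(z))$ a single term survives, so that
$$
L(\te,\ph)=-\Gamma f,\qquad \Gamma:=\partial_wR(\te,\ph)/\te'.
$$
Thus the closure of the algebra contains the $z$-invariant subspace generated
by $\Gamma$, and Beurling's theorem reduces the problem to finding the inner
part of $\Gamma$.

For the pair \eqref{atomic} the level sets are infinite, and neither formula
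in \eqref{lagrange} makes sense as it stands. Convergence factors are needed.
They have to keep $R$ and $L$ bounded without creating a singular factor in
$\Gamma$. We obtain them by writing $R$ as the determinant of a contraction.
Then $L$ is a matrix element of its adjugate, which is again a contraction.

\bigskip
{\bf Notation and results}

From now on $\te$ and $\ph$ are nonconstant inner functions in $\Dd$. We write
$\cala=\Cc[\te,\ph]$, and $\cala_p$ for its closure in $H^p$, taken in the
weak-star topology when $p=\infty$. For an inner function $u$, let $P_u$ be
the orthogonal projection of $L^2(\Tt)$ onto $K_u=H^2\ominus uH^2$, and let
$\sigma(u)$ be the set of points of $\Tt$ across which $u$ does not extend
analytically. Our basic hypothesis is
\begin{equation}\tag{T}
P_\te P_\ph\ \mbox{ is of trace class.}
\end{equation}
It holds whenever $\sigma(\te)\cap\sigma(\ph)=\emptyset$ (Lemma \ref{smooth}).
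Under (T) we construct in section 2 a function $R\in H^\infty(\Dd^2)$ whose
zero set is the curve $(\te,\ph)(\Dd)$, and we show that
$\Gamma=\partial_wR(\te,\ph)/\te'$ belongs to $H^\infty$. The construction
involves some choices, and the results hold for any of them. Statements about
the inner part of $\Gamma$ include the assertion that $\Gamma\not\equiv0$.

\medskip
{\bf Theorem B.} {\em Assume {\rm(T)}, and let $0<p\le\infty$.
\begin{enumerate}
\item $\cala_p$ contains $\Gamma H^p$.
\item If the inner part of $\Gamma$ is a Blaschke product of finite degree
$k$, then $\cala_p$ has codimension $k/2$.
\item Suppose that $\sigma(\te)\cap\sigma(\ph)=\emptyset$ and $p\ge1$. Then
$\cala_p$ has finite codimension if and only if the inner part of $\Gamma$ is
a finite Blaschke product, and $\cala_p=H^p$ if and only if $\Gamma$ is outer.
\end{enumerate}}

When the spectra are countable, the determinant can be removed from the
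statement. Call $z\in\Dd$ a \emph{multiple point} if $\te'(z)=\ph'(z)=0$, or
if $(\te,\ph)(z')=(\te,\ph)(z)$ for some $z'\ne z$. Put
$b_w(z)=(z-w)/(1-\bar wz)$ and $\rho(z,w)=|b_w(z)|$. Call $z$ \emph{regular}
if $\te'(z)\neq0$ and $b_{\te(z)}\circ\te$ is a Blaschke product. At regular
points define
$$
\calg(z)=\prod_{z'\ne z,\ \te(z')=\te(z)}
\frac{\rho(\ph(z),\ph(z'))}{\rho(z,z')},
$$
where the points $z'$ are counted with multiplicity. Each factor is at most
$1$, by the Schwarz lemma.

\medskip
{\bf Theorem C.} {\em Let $\sigma(\te)$ and $\sigma(\ph)$ be disjoint and
countable, and let $1\le p\le\infty$. Then $\cala_p$ has finite codimension if
and only if there are finitely many multiple points and, for every
$\zeta\in\Tt$,
\begin{equation}\label{radial}
(1-r)\log\calg(r\zeta)\to0\quad\mbox{as $r\to1$ with $r\zeta$ regular.}
\end{equation}}

This allows us to settle the case of finitely many point masses.

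\medskip
{\bf Theorem D.} {\em Let $\te$ and $\ph$ be singular inner functions whose
measures have finite support, and let $1\le p\le\infty$. Then $\cala_p$ has
finite codimension if and only if $\sigma(\te)\cap\sigma(\ph)=\emptyset$,
$\ph$ is one-to-one on $\sigma(\te)$, and $\te$ is one-to-one on
$\sigma(\ph)$.}
\medskip

For example, in the half-plane, the algebra generated by $e^{i\pi\alpha z}$
and $\exp(-i\beta z/(z^2-1))$ has a closure of finite codimension exactly when
$\alpha$ is not an integer.

Section 2 contains the construction of $R$ and $\Gamma$ and compares $\Gamma$
with $\calg$. Section 3 gives the necessary conditions of Theorem B. In section
4 we state the main inclusion and deduce Theorems B and C from it. Theorems D
and A are proved in section 5. Section 6 gives an application to the
Klein--Gordon equation and a comparison with earlier work. The main inclusion
is proved in section 7.

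\section{Auxiliary results}

We use the elementary theory of model spaces \cite{GMR} and of determinants
\cite{GK,Si}. If $X-1$ is of trace class, the adjugate $\adj X$ is an operator
which depends holomorphically on $X$ and satisfies
$X\adj X=(\adj X)X=\det X$. It vanishes exactly when $\dim\ker X\ge2$, and
$d\det X=\tr(\adj X\,dX)$. If $\|X\|\le1$, then $|\det X|\le1$ and
$\|\adj X\|\le1$. These facts reduce to the corresponding ones for matrices.

The letter $c$ stands for positive constants, $\zeta$ for the variable on
$\Tt$, $dm$ for normalized Lebesgue measure, and $T_u$ for multiplication by
$u$ on $H^2$.

\subsection{Level sets of $\te$.}

Let $k_z^\te$ be the reproducing kernel of $K_\te$, and let
$Jx=\te\,\overline{\zeta x}$ be the conjugation of $K_\te$. Put
$q_z^\te=Jk_z^\te=(\te-\te(z))/(\zeta-z)$, and define $q_z^\ph$ likewise. Then
\begin{equation}\label{qz}
\langle q_z^\te,x\rangle=(Jx)(z),\qquad
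\langle q_z^\te,q_0^\te\rangle=(P_\te1)(z)=1-\overline{\te(0)}\te(z).
\end{equation}

\begin{lemma}\label{smooth}
Let $\chi\in C^\infty(\Tt)$ vanish near $\sigma(\te)$. Then the vectors
$\kappa_j=P_\te(\chi\zeta^j)$ satisfy $\|\kappa_j\|=O(|j|^{-k})$ for every
$k$, so $P_\te\chi$ is of trace class. If
$\sigma(\te)\cap\sigma(\ph)=\emptyset$, then {\rm(T)} holds.
\end{lemma}

\begin{proof}
All functions of $K_\te$ extend analytically across
$\Tt\setminus\sigma(\te)$. Hence $t\mapsto\chi(t)k_t^\te$ is a smooth map from
$\Tt$ to $K_\te$, and the $\kappa_j=\int t^j\chi(t)k_t^\te\,dm(t)$ are its
Fourier coefficients. For the last claim take $\chi$ real and equal to $1$
near $\sigma(\ph)$, and write
$P_\te P_\ph=(P_\te\chi)P_\ph+P_\te(P_\ph(1-\chi))^*$.
\end{proof}

We assume (T) for the rest of the paper, unless stated otherwise. Since
$K_{\te\ph}=\ph K_\te\oplus K_\ph=K_\te\oplus\te K_\ph$, there is a unitary
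operator $U$ on $\calh=K_\te\oplus K_\ph$ defined by
\begin{equation}\label{defU}
U(x,y)=(x',y')\iff \ph x+y=x'+\te y' .
\end{equation}
Write $U=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$. Then
$A=P_\te\ph|_{K_\te}$, $B=P_\te|_{K_\ph}$ and $D=T_\te^*|_{K_\ph}$. By (T),
$B$ is of trace class. Since $JAJ=A^*$, we have $C^*C=1-A^*A=JBB^*J$, so $C$
is of trace class as well. The same relation gives
$\dim\ker A=\dim\ker A^*$. Therefore $A=V|A|$ with $V$ unitary, and $A-V$ is
of trace class because $0\le1-|A|\le C^*C$.

For $(\la,w)\in\Dd^2$ put
$$
Z(\la,w)=\begin{pmatrix}A-w&B\\ \la C&\la D-1\end{pmatrix},\qquad
\Phi(\la)=A+\la B(1-\la D)^{-1}C .
$$
They are related by
\begin{equation}\label{schur}
Z=\begin{pmatrix}1&-B(1-\la D)^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}\Phi-w&0\\0&\la D-1\end{pmatrix}
\begin{pmatrix}1&0\\-\la(1-\la D)^{-1}C&1\end{pmatrix}.
\end{equation}

\begin{lemma}\label{fibre}
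$\Phi(\la)$ is unitarily equivalent to the compression of $T_\ph$ to
$K_{b_\la\circ\te}$. The operator $Z(\la,w)$ is Fredholm of index $0$, and
$\dim\ker Z(\la,w)$ is the number of common zeros of $\te-\la$ and $\ph-w$,
counted with multiplicity. The map $(\te,\ph):\Dd\to\Dd^2$ is proper.
\end{lemma}

\begin{proof}
In the decomposition $H^2=\bigoplus\te^nK_\te$ the operator $T_\te$ is a
shift. So the natural map $K_\te\to H^2/(\te-\la)H^2$ is a multiple of a
unitary operator. Taking $y=\la(1-\la D)^{-1}Cx$ in \eqref{defU}, we get
$y=\la y'$ and $x'=\Phi(\la)x$, whence $\ph x-\Phi(\la)x=(\te-\la)y'$. This
proves the first claim.

Since $\Phi(\la)-V$ is compact, $\Phi(\la)-w$ is Fredholm of index $0$. Its
cokernel is $H^2/((\te-\la)H^2+(\ph-w)H^2)$. The sum in the denominator is
therefore equal to $bH^2$, where $b$ is the finite Blaschke product formed
with the common zeros. Now \eqref{schur} gives the second claim.

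Finally, the operator $(f,g)\mapsto(\te-\la)f+(\ph-w)g$ has range $bH^2$.
Applying its adjoint to the Szeg\H{o} kernel at $z$, we find that
$|\te(z)-\la|^2+|\ph(z)-w|^2\ge c|b(z)|^2$. So $(\la,w)$ is not a limit of
$(\te,\ph)(z)$ as $|z|\to1$.
\end{proof}

\subsection{The functions $R$ and $\Gamma$.}

Let $W=\diag(V^*,-1)$, a unitary operator on $\calh$. Then
$$
\call:=WZ=\call_0+K_0+\la K_1,\qquad \call_0=\diag(1-wV^*,\,1-\la D),
$$
where $K_0$ and $K_1$ are constant trace class operators. Choose a positive
injective trace class operator $\Delta$ on $\calh$ such that
$\Delta\ge|K_0|+|K_0^*|+|K_1|+|K_1^*|$, and such that
\begin{equation}\label{range}
(q_0^\te,0)\mbox{ and all }(V^*P_\te\zeta^k,0),\ k\ge0,
\mbox{ lie in the range of }\Delta^{1/2}.
\end{equation}
To obtain \eqref{range}, it suffices to add to $\Delta$ a rapidly convergent
series of positive multiples of the projections onto these vectors. Put
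$N=\call+\Delta$ and $\varepsilon=1-\max(|\la|,|w|)$. Since
$2|\langle Kh,h\rangle|\le\langle(|K|+|K^*|)h,h\rangle$ for any $K$, we have
\begin{equation}\label{accr}
\re N\ge\varepsilon+\Delta/2 .
\end{equation}
In particular $N$ is invertible in $\Dd^2$. We define
$$
M=1-\Delta^{1/2}N^{-1}\Delta^{1/2},\qquad
R=\det M=\det(\call N^{-1}),
$$
$$
G=N^{-1}\adj(\call N^{-1})\,W .
$$
These functions are holomorphic in $\Dd^2$, and $GZ=ZG=R$. By Lemma
\ref{fibre}, the zero set of $R$ is $(\te,\ph)(\Dd)$.

\begin{lemma}\label{contr}
In $\Dd^2$ we have $\|M\|\le1$, $|R|\le1$ and
$\|\Delta^{1/2}GW^*\Delta^{1/2}\|\le2$. Moreover,
\begin{gather}
\|\Delta^{1/2}N^{-1}h\|^2\le2\re\langle N^{-1}h,h\rangle\qquad(h\in\calh),
\label{major}\\
\Delta^{1/2}N^{-1}\call=M\Delta^{1/2},\qquad
\adj M=R+\Delta^{1/2}GW^*\Delta^{1/2}.\label{ident}
\end{gather}
\end{lemma}

\begin{proof}
Inequality \eqref{major} is \eqref{accr} applied to the vector $N^{-1}h$.
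Replacing $h$ by $\Delta^{1/2}h$ in it, we get
$\|(1-M)h\|^2\le2\re\langle(1-M)h,h\rangle$, which says that
$\|Mh\|\le\|h\|$. The first identity in \eqref{ident} follows from
$N^{-1}\call=1-N^{-1}\Delta$. It implies that
$M(1+\Delta^{1/2}\call^{-1}\Delta^{1/2})=1$ where $R\ne0$. Multiplying by
$\adj M$ gives the second identity there, and by continuity everywhere. The
remaining bounds follow.
\end{proof}

We write $Z(z),N(z),M(z),G(z)$ for the values at $(\te(z),\ph(z))$. For
$h=(x,y)\in\calh$ put $[h]=x+y\in H^2$, and let
$q_z=(q_z^\te,\te(z)q_z^\ph)\in\calh$.

\begin{lemma}\label{gamma}
There is a function $\Gamma\in H^\infty$ such that
\begin{equation}\label{cramer}
G(z)h=-\Gamma(z)\,[h](z)\,q_z\qquad(z\in\Dd,\ h\in\calh).
\end{equation}
It satisfies $\Gamma\te'=\partial_wR(\te,\ph)$, and its zeros are exactly the
multiple points.
\end{lemma}

\begin{proof}
By \eqref{defU} we have $[Z(z)h](z)=0$ for all $h$. Also $Z(z)q_z=0$, because
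$(\ph-\ph(z))q_z^\te=(\te-\te(z))q_z^\ph$. By Lemma \ref{fibre},
$\dim\ker Z(z)\ge2$ exactly when $z$ is a multiple point. In that case
$G(z)=0$, and we put $\Gamma(z)=0$. Otherwise $G(z)\ne0$, it maps into
$\ker Z(z)=\Cc q_z$, and it vanishes on the range of $Z(z)$, which is the
hyperplane $\{h:[h](z)=0\}$. This gives \eqref{cramer} with $\Gamma(z)\neq0$.
By \eqref{qz},
$$
\langle G(z)(P_\te1,0),(q_0^\te,0)\rangle
=-\Gamma(z)\big(1-\overline{\te(0)}\te(z)\big)^2 .
$$
The left side is holomorphic, and it is bounded by \eqref{range} and Lemma
\ref{contr}. So $\Gamma\in H^\infty$.

Finally let $X=\call N^{-1}$, so that
$\partial_wX=(\partial_w\call)N^{-1}-X(\partial_wN)N^{-1}$. At the point
$(\te(z),\ph(z))$ the operator $\adj X$ has finite rank, and $(\adj X)X=0$.
Hence
$$
\partial_wR=\tr(\adj X\,\partial_wX)=\tr(G\,\partial_wZ)
=\Gamma(z)\,q_z^\te(z)=\Gamma(z)\te'(z).\qedhere
$$
\end{proof}

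The next lemma measures the effect of our convergence factors.

\begin{lemma}\label{product}
At regular points $|\Gamma(z)|=\calg(z)e^{\omega(z)}$, where
$(1-|z|)\omega(z)\to0$ as $|z|\to1$.
\end{lemma}

\begin{proof}
Let $z$ be regular, let $\la=\te(z)$, and let $z_0=z,z_1,z_2,\dots$ be the
zeros of $\te-\la$. Write $\Phi=\Phi(\la)$, and let $w\in\Dd$ be arbitrary. The
triangular factors in \eqref{schur} have determinant $1$, so
\begin{align*}
\det(\call\call_0^{-1})&=\det\big((\Phi-w)(V-w)^{-1}\big)\\
&=\det\big(b_w(\Phi)b_w(V)^{-1}\big)\,
\det\big((1-\bar w\Phi)(1-\bar wV)^{-1}\big).
\end{align*}
Since $b_w(V)$ is unitary, the first factor has squared modulus
$\det(b_w(\Phi)b_w(\Phi)^*)$. By Lemma \ref{fibre}, $b_w(\Phi)^*$ is unitarily
equivalent to the restriction of $T^*_{b_w\circ\ph}$ to $K_{b_\la\circ\te}$.
This restriction leaves invariant the model space of each finite subproduct of
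$b_\la\circ\te$, where its eigenvalues are the numbers
$\overline{b_w(\ph(z_j))}$. These spaces have dense union. Compressing to them
and passing to the limit, we see that the first factor has modulus
$\prod_j\rho(w,\ph(z_j))$.

By a factorization like \eqref{schur}, the second factor equals
$\det(\call'\call_0'^{-1})$, where $\call'=1-\diag(\bar w,\la)U$ and
$\call_0'=\diag(1-\bar wV,1-\la D)$. Therefore
\begin{equation}\label{Omega}
|R(\la,w)|=\Omega(\la,w)\prod_{j\ge0}\rho(w,\ph(z_j)),\qquad
\Omega=\frac{|\det(\call'\call_0'^{-1})|}{|\det(N\call_0^{-1})|}.
\end{equation}
The operators $N,\call_0,\call',\call_0'$ have real parts at least
$\varepsilon$, so their inverses have norms at most $1/\varepsilon$. The
differences $N-\call_0$ and $\call'-\call_0'$ are linear combinations, with
bounded coefficients, of finitely many fixed trace class operators. Their
singular values are thus dominated by a fixed summable sequence $(t_j)$. We
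apply the inequality $|\det(1+K)|\le\prod(1+s_j(K))$ to both determinants and
to their reciprocals, and obtain
$$
|\log\Omega|\le2\sum_j\log(1+t_j/\varepsilon).
$$
The right side decreases with $\varepsilon$, and it is $o(1/\varepsilon)$ by
dominated convergence.

Now divide \eqref{Omega} by $|w-\ph(z)|$ and let $w\to\ph(z)$. Since
$$
|\te'(z)|=\frac{1-|\la|^2}{1-|z|^2}\prod_{j\ge1}\rho(z,z_j),
$$
Lemma \ref{gamma} gives
$$
|\Gamma(z)|=\calg(z)\,\Omega(\te(z),\ph(z))\,
\frac{1-|z|^2}{(1-|\te(z)|^2)(1-|\ph(z)|^2)} .
$$
By the Schwarz lemma $\varepsilon\ge c(1-|z|)$ at $(\te(z),\ph(z))$, and the
claim follows.
\end{proof}

\section{Necessary conditions}

The main result of this section is the following.

\begin{theorem}\label{nec}
Let $\sigma(\te)\cap\sigma(\ph)=\emptyset$ and $1\le p\le\infty$. If $\cala_p$
has finite codimension, then the inner part of $\Gamma$ is a finite Blaschke
product. If $\cala_p=H^p$, then $\Gamma$ is outer.
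\end{theorem}

The zeros are easy to handle. Each multiple point $z$ provides a continuous
functional, $f\mapsto f(z)-f(z')$ or $f\mapsto f'(z)$, which annihilates
$\cala$. Infinitely many such points provide an infinite-dimensional space of
functionals. So $\Gamma$ has finitely many zeros if the codimension is finite,
and none if $\cala_p=H^p$.

It remains to exclude a singular factor. If $\cala_p$ has finite codimension
in $H^p$, then so does $\cala_1$ in $H^1$, and we assume the latter until the
end of the section. Let $S$ be the singular factor of $\Gamma$. We write
$f\equiv g$ when $f-g$ lies in the closed subspace $SH^{1/2}$ of $H^{1/2}$. For
$h\in\calh$ put $f_h=[W^*\Delta^{1/2}h]\in H^2$.

\begin{lemma}\label{rankone}
Let $v$ and $g$ be bounded holomorphic functions from $\Dd$ to the dual of
$\calh$, such that $v(z)M(z)=S(z)g(z)$. Then there is $\gamma\in H^2$ such
that $vh\equiv\gamma f_h$ for all $h\in\calh$.
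\end{lemma}

\begin{proof}
We shall construct from $v$ a continuous linear map
$\Lambda:H^1\to H^{1/2}/SH^{1/2}$ which commutes with $\te$ and $\ph$, and then
show that it is a multiplication.

Put $\tau(z)=v(z)\Delta^{1/2}N(z)^{-1}W$. By \eqref{major}, $|\tau h|^2$ has a
harmonic majorant whose value at $0$ is at most $c\|h\|^2$. So $h\mapsto\tau h$
is bounded from $\calh$ to $H^2$. By \eqref{ident} we have
$\tau Z=Sg\Delta^{1/2}$. Write $\tau(x,y)=\tau_1x+\tau_2y$. The last identity
says that $\tau_1x'+\te\tau_2y'-\ph\tau_1x-\tau_2y\in SH^2$ in the situation
of \eqref{defU}. For $f\in H^2$ we apply this to
$$
P_{\te\ph}f=\ph P_\te T_\ph^*f+P_\ph f=P_\te f+\te P_\ph T_\te^*f,
$$
and get
\begin{equation}\label{tele}
(\tau_1P_\te f-\ph\,\tau_1P_\te T_\ph^*f)
-(\tau_2P_\ph f-\te\,\tau_2P_\ph T_\te^*f)\in SH^2 .
\end{equation}

{\bf Step 1.} Let $A^\infty$ be the space of analytic functions which are
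smooth up to $\Tt$. It is invariant under $T_\te^*$ and $T_\ph^*$. For
$0<r<1$ and inner $u$,
$$
\|T_u^*\zeta^k\|^2=\sum_{i\le k}|\hat u(i)|^2\le r^{-2k}\max_{|z|=r}|u(z)|^2 .
$$
With $r=1-1/(k+2)$ and the Schwarz lemma, this gives
$\|T_\te^{*m}T_\ph^{*n}\zeta^k\|\le e\,(1-c/(k+2))^{m+n}$. Hence
$\sum_{m,n}\|T_\te^{*m}T_\ph^{*n}f\|<\infty$ for $f\in A^\infty$. For such $f$
the series
$$
\Lambda_\te f=\sum_{n\ge0}\te^n\,\tau_1P_\te T_\te^{*n}f,\qquad
\Lambda_\ph f=\sum_{n\ge0}\ph^n\,\tau_2P_\ph T_\ph^{*n}f
$$
converge in $H^2$. Apply \eqref{tele} to $T_\te^{*m}T_\ph^{*n}f$, multiply by
$\te^m\ph^n$, and sum over $m,n\ge0$. The sums telescope, and we obtain
$\Lambda_\te f\equiv\Lambda_\ph f$.

{\bf Step 2.} Choose a smooth $\chi$ equal to $0$ near $\sigma(\te)$ and to $1$
near $\sigma(\ph)$. Split $f\in A^\infty$ as $f_1+f_2$, where $f_1$ and $f_2$
are the Riesz projections of $\chi f$ and $(1-\chi)f$. Both belong to
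$A^\infty$. We have $P_\te T_\te^{*n}f_1=P_\te(\chi\bar\te^nf)$. Expanding
$\bar\te^nf$ in its Fourier series, we find, with $\kappa_j$ as in Lemma
\ref{smooth},
$$
\Lambda_\te f_1=\sum_{j\in\mathbb Z}(a_j\circ\te)\,\tau_1\kappa_j,\qquad
a_j(\la)=\int_\Tt\frac{f\,\bar\zeta^j}{1-\la\bar\te}\,dm .
$$
Each $a_j$ is the Cauchy integral of a measure on $\Tt$ of total variation at
most $\|f\|_1$. By the theorems of Kolmogorov and Littlewood \cite{Du},
$\|a_j\circ\te\|_{2/3}\le c\|f\|_1$. By H\"older's inequality,
$$
\|\Lambda_\te f_1\|_{1/2}^{1/2}\le c\sum_j\big(\|f\|_1\|\kappa_j\|\big)^{1/2}
\le c\|f\|_1^{1/2}.
$$
The same estimate holds for $\Lambda_\ph f_2$. By Step 1,
$\Lambda_\te f\equiv\Lambda_\te f_1+\Lambda_\ph f_2$. So $\Lambda_\te$ and
$\Lambda_\ph$ have a common continuous extension
$\Lambda:H^1\to H^{1/2}/SH^{1/2}$.

{\bf Step 3.} The identity $\Lambda f\equiv\tau_1P_\te f+\te\Lambda T_\te^*f$
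holds on $A^\infty$, and by continuity on $H^2$. It shows that
$\Lambda(\te f)\equiv\te\Lambda f$ for $f\in H^2$, and that
$\Lambda x\equiv\tau_1x$ for $x\in K_\te$. The same argument applies to $\ph$.
In particular $\Lambda[h]\equiv\tau h$.

Put $\gamma=\Lambda_\te1\in H^2$. Then $\Lambda F\equiv\gamma F$ for
$F\in\cala$, and by continuity for $F\in\cala_1$. Multiplications by $\te$ and
$\ph$ act on the finite-dimensional space $H^1/\cala_1$. So there are nonzero
polynomials $Q_1,Q_2$ such that $Q_1(\te)H^1$ and $Q_2(\ph)H^1$ are contained
in $\cala_1$. For $f\in H^2$ it follows that
$$
Q_1(\te)(\Lambda f-\gamma f)\equiv0,\qquad
Q_2(\ph)(\Lambda f-\gamma f)\equiv0 .
$$
The singular measures of $Q_1(\te)$ and $Q_2(\ph)$ are carried by the disjoint
sets $\sigma(\te)$ and $\sigma(\ph)$. Hence $\Lambda f\equiv\gamma f$. Taking
$f=f_h$, we conclude that
$$
\gamma f_h\equiv\tau W^*\Delta^{1/2}h=v(1-M)h\equiv vh.\qedhere
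$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
Suppose that $S$ is not constant. Fix an orthonormal basis $(e_i)$ of $\calh$,
with dual basis $(e_i^*)$. For a finite set of indices $\cali$, let $\Pi_\cali$
be the projection which erases the coordinates in $\cali$. If $\cali$ and
$\calj$ both have $k$ elements, let $M_{\cali\calj}(z)$ be the sum of
$\Pi_\cali M(z)\Pi_\calj$ and the partial isometry which sends the $e_j$,
$j\in\calj$, to the $e_i$, $i\in\cali$, in increasing order. This is a
contraction, and it differs from $1$ by a trace class operator. We call the
$H^\infty$ function $\mu_{\cali\calj}=\det M_{\cali\calj}$ a minor of corank
$k$.

The minor of corank $0$ is $R(\te,\ph)=0$. Up to sign, those of corank $1$ are
the entries of $\adj M(z)$. By \eqref{ident} and \eqref{cramer},
$$
\langle\adj M(z)\,h,h'\rangle
=-\Gamma(z)f_h(z)\langle q_z,\Delta^{1/2}h'\rangle ,
$$
and the last factor is in $H^2$ by \eqref{qz}. So $S$ divides all minors of
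corank at most $1$. On the other hand, if $\cali=\calj=\{1,\dots,k\}$ and $k$
is large enough, then $|\mu_{\cali\calj}(0)|>|S(0)|$, so $S$ does not divide
$\mu_{\cali\calj}$. Let $\mu=\mu_{\cali\calj}$ be a minor not divisible by $S$,
of the least possible corank $k$. Then $k\ge2$.

For $r\in\cali$ consider the bounded function
$$
v^r=\mu\,e_r^*-e_r^*M\,\Pi_\calj\,\adj(M_{\cali\calj})\,\Pi_\cali .
$$
If $s\notin\calj$, then $\Pi_\cali Me_s=M_{\cali\calj}e_s$, so $v^rMe_s=0$. If
$s\in\calj$, the expansion of a bordered determinant gives
$v^rMe_s=\pm\mu_{\cali\setminus\{r\},\calj\setminus\{s\}}$, which is divisible
by $S$. Thus Lemma \ref{rankone} applies to $v^r$, and gives a function
$\gamma_r$.

Take $r\ne r'$ in $\cali$. For $i\in\cali$ we have $v^re_i=\mu$ if $i=r$, and
$v^re_i=0$ otherwise. So there are $u_1,\dots,u_4\in H^{1/2}$ with
$$
\gamma_rf_{e_r}=\mu+Su_1,\quad \gamma_{r'}f_{e_{r'}}=\mu+Su_2,\quad
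\gamma_rf_{e_{r'}}=Su_3,\quad \gamma_{r'}f_{e_r}=Su_4 .
$$
Therefore $(\mu/S+u_1)(\mu/S+u_2)=u_3u_4$, which implies
$|\mu/S|\le|u_1|+|u_2|+|u_3u_4|^{1/2}$. Hence $\mu/S\in H^{1/2}$, and $S$
divides $\mu$. This is a contradiction.
\end{proof}

\section{Main results: sufficient conditions}

\begin{theorem}\label{main}
Assume {\rm(T)}. For every polynomial $f$ there is $F\in H^\infty(\Dd^2)$ such
that $\Gamma f=F(\te,\ph)$. If $\Gamma\not\equiv0$ and $I$ is its inner part,
then $IH^p\subset\cala_p$ for $0<p\le\infty$.
\end{theorem}

The proof is given in section 7. We first draw the consequences.

Let $X=\{R=0\}$. For $\xi\in X$, let $\widetilde\calo_\xi$ be the direct sum
of the rings of holomorphic germs at the finitely many preimages of $\xi$ in
$\Dd$. Let $\calo_\xi\subset\widetilde\calo_\xi$ consist of the germs
$F(\te,\ph)$, with $F$ holomorphic near $\xi$.

\begin{corollary}\label{codim}
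Suppose that $I$ is a Blaschke product of finite degree $k$, and let
$0<p\le\infty$. A function $f\in H^p$ belongs to $\cala_p$ if and only if its
germ lies in $\calo_\xi$ for each singular point $\xi$ of $X$. The codimension
of $\cala_p$ is $k/2$.
\end{corollary}

\begin{proof}
By Lemmas \ref{fibre} and \ref{gamma}, the map $(\te,\ph):\Dd\to X$ is proper
and one-to-one outside a finite set, and $\partial_wR$ does not vanish
identically on $X$. So this map is the normalization of $X$, and $R=0$ is a
reduced equation. The zeros of $\Gamma$ are the preimages of the singular
points.

We use two classical facts about a reduced plane curve germ, due to Dedekind
and Gorenstein (see \cite[Chapter IV]{Se}, \cite[Section 3.11]{CA}). The
conductor $\mathfrak c_\xi$, that is, the largest ideal of
$\widetilde\calo_\xi$ contained in $\calo_\xi$, is generated by
$\partial_wR(\te,\ph)/\te'=\Gamma$. Moreover,
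$\dim\widetilde\calo_\xi/\mathfrak c_\xi=2\dim\widetilde\calo_\xi/\calo_\xi$.

Thus $H^p/IH^p=\bigoplus_\xi\widetilde\calo_\xi/\mathfrak c_\xi$. Polynomials
in two variables have arbitrary finite jets at finitely many points, so the
image of $\cala$ in this quotient is
$\bigoplus_\xi\calo_\xi/\mathfrak c_\xi$. By Theorem \ref{main}, $\cala_p$ is
the closed subspace $\cala+IH^p$, and both claims follow.
\end{proof}

Theorem B is the combination of Theorem \ref{main}, Corollary \ref{codim} and
Theorem \ref{nec}.

\begin{proof}[Proof of Theorem C]
We show that the stated conditions hold exactly when the inner part of
$\Gamma$ is a finite Blaschke product.

If $b_\la\circ\te$ has a singular factor, this factor has an atom at a point of
$\sigma(\te)$, and $\la$ is the radial limit of $\te$ there. This happens for
at most countably many $\la$. So all but countably many points of $\Dd$ are
regular.

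In both directions we may assume that $\Gamma$ has finitely many zeros. Let
$\nu$ be its singular measure. The Poisson representation of $\log|\Gamma|$
gives $(1-r)\log|\Gamma(r\zeta)|\to-2\nu(\{\zeta\})$. By Lemma \ref{product},
condition \eqref{radial} therefore says that $\nu$ has no atoms. It remains to
prove that $\nu$ is carried by a countable set.

For all but countably many $\zeta\in\Tt$, both functions are analytic at
$\zeta$, and the values $\la=\te(\zeta)$ and $w=\ph(\zeta)$ satisfy
$\la\notin\te(\sigma(\ph))$ and $w\notin\ph(\sigma(\te))$. Fix such a $\zeta$.
Choose a smooth $\chi$ which vanishes near $\sigma(\te)$, and such that
$|\ph-w|\ge c$ wherever $\chi\ne1$. For $x\in K_\te$ we have
$\ph x=Ax+\te Cx$, so
$$
c\|x\|\le\|(\ph-w)x\|+c\|\chi x\|\le\|(A-w)x\|+\|Cx\|+c\|\chi x\| .
$$
Both $C$ and $\chi P_\te$ are compact, so $A-w$ is semi-Fredholm. It is a limit
of Fredholm operators of index $0$, hence it is one itself. Exchanging $\te$
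and $\ph$, we get the same for $D^*-\la$, and so for $1-\la D$.

It follows that $N(\la,w)$ is Fredholm of index $0$. It is injective, since
$\re N\ge\Delta/2$ holds on the closed bidisk. Thus $N$ is invertible, and $R$
is holomorphic, near $(\la,w)$. As $\te'(\zeta)\ne0$, the function $\Gamma$ is
analytic at $\zeta$, and $\zeta$ is not in the support of $\nu$.
\end{proof}

\section{The case of finitely many point masses}

In this section $\te$ and $\ph$ are singular inner functions whose measures
have finite support. If the supports meet, then $\te$ and $\ph$ have a common
singular factor $S$, and $\cala_p\subset\Cc+SH^p$ has infinite codimension. So
we assume that they are disjoint.

The function $\te'/\te$ is rational, and $b_\la\circ\te$ is a Blaschke product
for every $\la\ne0$. Hence all but finitely many points are regular. We say
that the \emph{masses are separated} if $\ph$ is one-to-one on $\sigma(\te)$
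and $\te$ is one-to-one on $\sigma(\ph)$. We shall use the fact that an inner
function is univalent near any point of $\Tt$ at which it is analytic.

\begin{lemma}\label{finite}
If the masses are separated, there are finitely many multiple points.
\end{lemma}

\begin{proof}
Since $\Gamma$ is holomorphic, it is enough to show that its zeros do not
accumulate on $\Tt$. Let $z_k\to\zeta\in\Tt$ be zeros. For large $k$ we have
$\te'(z_k)\ne0$, so there is $z_k'\ne z_k$ with
$(\te,\ph)(z_k')=(\te,\ph)(z_k)$. By properness we may assume that
$z_k'\to\zeta'\in\Tt$.

The ratio $\log|\te|/\log|\ph|$ takes the same value at $z_k$ and $z_k'$. It is
a quotient of finite sums of Poisson kernels. So it tends to $\infty$ at the
points of $\sigma(\te)$, to $0$ at those of $\sigma(\ph)$, and to a finite
positive limit at the other points of $\Tt$.

If $\zeta\in\sigma(\te)$, it follows that $\zeta'\in\sigma(\te)$. Then
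$\ph(\zeta)=\ph(\zeta')$, so $\zeta=\zeta'$, and this contradicts the
univalence of $\ph$ near $\zeta$. In particular $\Gamma\not\equiv0$. The case
$\zeta\in\sigma(\ph)$ is symmetric.

In the remaining case both functions are analytic at $\zeta$ and $\zeta'$, and
$\zeta\ne\zeta'$ by univalence. Let $\psi$ be the conformal map defined near
$\zeta$ by $\te\circ\psi=\te$ and $\psi(\zeta)=\zeta'$. Then
$z_k'=\psi(z_k)$ for large $k$, so $\ph\circ\psi=\ph$ identically. Hence
$\Gamma$ vanishes on an open subset of $\Dd$, a contradiction.
\end{proof}

\begin{lemma}\label{estimate}
If the masses are separated, then for each $\zeta\in\Tt$ there is $k$ such that
$\calg(r\zeta)\ge(1-r)^k$ for $r$ near $1$. If $\ph(\zeta)=\ph(a)$ for two
distinct points $\zeta,a\in\sigma(\te)$, then
$\calg(r\zeta)\le e^{-c/(1-r)}$ for $r$ near $1$.
\end{lemma}

\begin{proof}
Put $z=r\zeta$, $\la=\te(z)$ and $w=\ph(z)$. As $r\to1$, $\la$ and $w$ have
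limits $\la_0$ and $w_0$, each of which is zero or unimodular. Let
$z_0=z,z_1,\dots$ be the zeros of $\te-\la$. Since $0<|\te(0)|<1$, the sum
$\sum(1-|z_j|)\le-\log\rho(\te(0),\la)$ stays bounded. Call a factor indexed by
$j$ \emph{negligible} if it lies between $e^{-c(1-|z_j|)}$ and $1$. Any product
of such factors, one for each $j$ in some set, is $\asymp1$. Two estimates
will supply negligible factors.

(a) If $u,v\in\Dd$ and $|u-v|$ is bounded below, then
$\rho(u,v)\ge e^{-c(1-|v|)}$. Indeed $\rho\ge|u-v|/2$ and
$1-\rho^2\le2(1-|v|)/|u-v|^2$.

(b) If $u,v\in\Dd$ are close to a point $a\in\sigma(\te)$, then
$\rho(\ph(u),\ph(v))\ge e^{-c(1-|v|)}\rho(u,v)$. To see this, put
$h(u,v)=\log|(\ph(u)-\ph(v))/(u-v)|$, which is smooth near $(a,a)$. By the
reflection principle,
$$
\log\frac{\rho(\ph(u),\ph(v))}{\rho(u,v)}
=h(u,v)-h(u,1/\bar v)+\log|v/\ph(v)| .
$$
The right side is smooth near $(a,a)$ and vanishes when $|v|=1$.

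Choose disjoint disks $U_a$ centered at the points $a\in\sigma(\te)$. We take
them so small that (b) holds in $U_a$, that $\zeta\notin\overline{U_a}$ unless
$\zeta=a$, and that $w_0\notin\ph(\overline{U_a})$ unless $w_0=\ph(a)$. We also
arrange that $\te\ne\la_0$ on $\partial U_a$. Let $\calg_a$ be the product of
the factors of $\calg(z)$ with $z_j\in U_a$.

\smallskip
{\bf Case 1.} $a=\zeta$. Then $\calg_a\asymp1$ by (b).

\smallskip
{\bf Case 2.} $a\ne\zeta$ and $\ph(a)\ne w_0$. The denominators are negligible
by (a). So are the numerators, since $1-|\ph(z_j)|\le c(1-|z_j|)$ in $U_a$.
Again $\calg_a\asymp1$.

\smallskip
{\bf Case 3.} $a\ne\zeta$ and $\ph(a)=w_0$. Then $|w_0|=1$, so $\ph$ is
analytic at $\zeta$. The solution $z^*\in U_a$ of $\ph(z^*)=w$ tends to $a$
nontangentially, with $1-|z^*|\asymp1-r$. So $|\te(z^*)|\le e^{-c/(1-r)}$. The
denominators are negligible by (a). By (b), each numerator is $\rho(z^*,z_j)$
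times a negligible factor. By (a), $\rho(z^*,z_j)$ is itself negligible when
$z_j\notin U_a$. Therefore
$$
\calg_a\asymp\prod_{j\ge0}\rho(z^*,z_j)=\rho(\te(z^*),\la).
$$
If $\zeta\notin\sigma(\te)$, this tends to $1$. If $\zeta\in\sigma(\te)$, it is
at most $e^{-c/(1-r)}$, and the second assertion follows because
$\calg\le\calg_a$.

\smallskip
Now suppose that the masses are separated. Then the last possibility does not
occur, and $\calg_a\asymp1$ for every $a$. It remains to consider the $z_j$
which lie outside all the disks. If $\la_0=0$ there are none, for $r$ near $1$.

If $|\la_0|=1$, those different from $z$ are finitely many points $\psi(z)$.
Here each $\psi$ is conformal near $\zeta$, satisfies $\te\circ\psi=\te$, and
sends $\zeta$ to another point $\zeta'$ of $\Tt\setminus\sigma(\te)$. The
corresponding factor of $\calg$ is at least $|\ph(z)-\ph(\psi(z))|/2$. The
points $\zeta$ and $\zeta'$ cannot both belong to $\sigma(\ph)$. If exactly one
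of them does, then one of the two values tends to $0$ and the other to $\Tt$,
so the factor is bounded below. If neither does, then $\ph-\ph\circ\psi$ is
analytic at $\zeta$, and it is not identically zero by Lemma \ref{finite}. The
factor is then bounded below by a power of $1-r$.
\end{proof}

Theorem D follows from Theorem C, these two lemmas, and the symmetry between
$\te$ and $\ph$. When the masses are separated, the proof of Theorem C shows
that the inner part of $\Gamma$ is a finite Blaschke product. So Corollary
\ref{codim} describes $\cala_p$ for all $0<p\le\infty$.

\begin{proof}[Proof of Theorem A]
Each function has a single mass, so the masses are separated. Since $\te'$
never vanishes, the multiple points are those listed in \eqref{points}. They
are all distinct: the real part determines $m$ and the sign, and then the
imaginary part determines $n$. So exactly two smooth branches of $X$ pass
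through each singular point.

The slope $d\log\ph/d\log\te=\beta/(\alpha z^2)$ is one-to-one in the
half-plane, so these branches are transversal. At such a point $\xi$, the ring
$\calo_\xi$ consists of all pairs of germs which take the same value at
$z^+_{mn}$ and $z^-_{mn}$. Now apply Corollary \ref{codim}.
\end{proof}

\section{An application to the Klein--Gordon equation}

For $f\in L^1(\Rr)$, the function
$$
u(s,t)=\int_\Rr e^{i\pi(sx-t/x)}f(x)\,dx
$$
solves the Klein--Gordon equation $\partial_s\partial_tu=\pi^2u$. These are
the solutions considered in \cite{HM1,CHM,HM2}. In our coordinates the quadrant
$s,t\ge0$ is space-like.

\begin{corollary}
Consider the solutions $u$ which vanish at all the points $(j\alpha,k\beta)$,
where $j,k\ge0$ are integers. Their restrictions to the quadrant $s,t\ge0$
form a space of dimension $d(\alpha\beta)$, with the basis
$$
e^{i\pi(sz^+_{mn}-t/z^+_{mn})}-e^{i\pi(sz^-_{mn}-t/z^-_{mn})},
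\qquad mn<\alpha\beta .
$$
\end{corollary}

\begin{proof}
The vanishing condition says that the weak-star continuous functional
$F\mapsto\int Ff\,dx$ on $H^\infty$ annihilates $\cala_\infty$. By Theorem A it
is a linear combination of the functionals $F(z^+_{mn})-F(z^-_{mn})$. We apply
this to $F(z)=e^{i\pi(sz-t/z)}$, which is bounded when $s,t\ge0$. Conversely,
each of these functionals is given by a difference of two Cauchy kernels, which
is integrable. Exponentials with distinct exponents are linearly independent.
\end{proof}

\bigskip
{\bf Relation to earlier work}

The theorem of \cite{ST} allows the second generator to be any bounded
function, provided that the first is a finite Blaschke product. Theorem B
requires both to be inner, but both may have infinite level sets. The product
$\calg$ is a hyperbolic version of the product of difference quotients used in
\cite{ST}. The necessary conditions were obtained there from the continuity of
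that finite product as a function of the second generator. For infinite
products we replaced this by the argument with minors in section 3. It is
modeled on the description of the conductor as a Fitting ideal in algebraic
geometry; see \cite{MP}.

The operator $U$ and the function $\Phi$ belong to the Berger--Coburn--Lebow
model \cite{BCL} of the commuting isometries $T_\te,T_\ph$. Condition (T) says
that their cross-commutator $T_\te^*T_\ph-T_\ph T_\te^*=CP_\te$ is of trace
class. For finite-dimensional $\calh$, the equation $\det Z=0$ is the
representation of distinguished varieties found by Agler and McCarthy
\cite{AM}, which Knese \cite{Kn} used to obtain bounded extensions. The passage
from the accretive operator $N$ to the contraction $M$ follows the pattern of
Liv\v{s}ic's characteristic function.

For $\alpha\beta\le1$, Theorem A gives another proof of the weak-star density
of the algebra, with no use of ergodic theory. It does not give the stronger
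theorem of \cite{HM2} on the linear span. For $\alpha\beta>1$, it shows that
the infinite codimension found in \cite{CHM} drops to $d(\alpha\beta)$ once the
mixed products $\te^m\ph^n$ are admitted.

We do not know whether part (3) of Theorem B holds under (T) alone. The
disjointness of the spectra was used in Steps 2 and 3 of Lemma \ref{rankone}.

\section{Proof of the main inclusion}

\begin{proof}[Proof of Theorem \ref{main}]
For a polynomial $f$, define in $\Dd^2$
$$
L_f(\la,w)=\big\langle G(\la,w)(P_\te f,0),(q_0^\te,0)\big\rangle .
$$
This is our interpolation formula. Indeed, where $R\neq0$, \eqref{schur} gives
$L_f=R\,\langle(\Phi(\la)-w)^{-1}P_\te f,q_0^\te\rangle$. Suppose that
$\te-\la$ has simple zeros $z_j$ and that $\te$ is a finite Blaschke product.
Expanding in the eigenvectors $q_{z_j}^\te$ of $\Phi(\la)$, we then obtain
$$
L_f(\la,w)=\big(1-\overline{\te(0)}\la\big)
\sum_j\frac{(P_\te f)(z_j)}{\te'(z_j)}\,\frac{R(\la,w)}{\ph(z_j)-w},
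$$
which is the sum in \eqref{lagrange} up to an invertible factor.

In general, \eqref{range} provides $h,h'\in\calh$ such that
$(P_\te f,0)=W^*\Delta^{1/2}h$ and $(q_0^\te,0)=\Delta^{1/2}h'$. By Lemma
\ref{contr}, $|L_f|\le2\|h\|\,\|h'\|$ in the whole bidisk. By \eqref{cramer}
and \eqref{qz},
\begin{equation}\label{oncurve}
L_f(\te,\ph)=-\big(1-\overline{\te(0)}\te\big)\,\Gamma\,P_\te f .
\end{equation}

Let $f$ have degree $k$. On the space of polynomials of degree at most $k$, the
operator $T_\te^*$ is triangular, with all diagonal entries equal to
$\overline{\te(0)}$. So $f_n=T_\te^{*n}f$ tends to $0$ geometrically in this
finite-dimensional space. Since $L_f$ is linear in $f$, the series
$$
F(\la,w)=-\frac1{1-\overline{\te(0)}\la}\sum_{n\ge0}\la^nL_{f_n}(\la,w)
$$
converges in $H^\infty(\Dd^2)$. We have $f=\sum\te^nP_\te f_n$, so
\eqref{oncurve} gives $F(\te,\ph)=\Gamma f$.

For $r<1$ the function $F(r\te,r\ph)$ is a uniform limit of elements of
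$\cala$. As $r\to1$ it converges to $\Gamma f$ pointwise and boundedly. Hence
$\cala_\infty$ contains $\Gamma\,\Cc[z]$, and so it contains the weak-star
closure of this space, which is $IH^\infty$ by Beurling's theorem.

For $1\le p<\infty$, weak-star convergence in $H^\infty$ implies weak
convergence in $H^p$, so $\cala_\infty\subset\cala_p$. For $p<1$ we have
$\cala_1\subset\cala_p$. In all cases $\cala_p$ contains the closure of
$IH^\infty$ in $H^p$, which is $IH^p$.
\end{proof}

\end{document}
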